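\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb, fullpage}
\usepackage{hyperref}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\ddc}{\mathrm{d}\mathrm{d}^c}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\PGL}{PGL}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainth}{Theorem}
\newtheorem{maincoro}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Value distribution of complex dynamics in several variables]{The $O(nd^{-n})$ value distribution estimate for complex dynamics in several variables}
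\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Okuyama, and independently Hao and Ji, proved that the iterated preimages of a point under a rational function of degree $d$ equidistribute at the rate $O(nd^{-n})$, unless the point is superattracting periodic. Okuyama asked whether this rate extends to holomorphic endomorphisms of $\bP^N$. We prove it, in every dimension and degree, for a Zariski dense open set of endomorphisms, uniformly over all points of $\bP^N$. More generally, we prove it outside a proper algebraic subset whenever the critical set satisfies an explicit algebraic condition, and we show that the rate is optimal in that class. The main tool is a second main theorem bounding the proximity of the iterates of an arbitrary endomorphism to a hypersurface with enough holomorphic forms.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

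We start from the first main theorem of equidimensional value distribution theory. Let $\omega=\ddc\log\|z\|$ be the Fubini--Study form on $\bP^N=\bP^N(\bC)$, normalized by $\int\omega^N=1$, and let $[z,w]=\|z\wedge w\|/(\|z\|\|w\|)$ be the chordal metric.

\begin{theorem}[Levine \cite{Levine}, see also \cite{RS}]\label{th:Levine}
For $a\in\bP^N$, set $\omega_a:=\omega+\ddc\log[\cdot,a]$ and
\[
 \Lambda_a:=\log\frac{1}{[\cdot,a]}\sum_{i=0}^{N-1}\omega_a^i\wedge\omega^{N-1-i}.
\]
For every non-constant holomorphic map $F:\bP^N\to\bP^N$, the positive form $F^*\Lambda_a$ is integrable and satisfies $\ddc F^*\Lambda_a=F^*\omega^N-F^*\delta_a$.
\end{theorem}

Let $f$ be a holomorphic endomorphism of $\bP^N$ of algebraic degree $d>1$. For every $a$ outside a proper algebraic subset, $d^{-Nn}(f^n)^*\delta_a$ converges to the equilibrium measure $\mu_f$. This is due to Brolin, Lyubich and Freire--Lopes--Ma\~n\'e for $N=1$, and to Forn\ae ss--Sibony, Briend--Duval and Dinh--Sibony in general (see \cite{DS10} for the history). For each $\eta>1$, the error on $C^2$ test functions is $O((\eta/d)^n)$ outside a proper algebraic subset that may depend on $\eta$, by Drasin--Okuyama \cite{DO} for $N=1$ and by Dinh--Sibony \cite{DS10} for all $N$.

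For $N=1$, Okuyama \cite{Okuyama} and, independently, Hao--Ji \cite{HJ} obtained the order $O(nd^{-n})$. Okuyama \cite[\S1.1]{Okuyama} asked whether it also holds on $\bP^N$. Both proofs rest on the slow recurrence of critical points \cite{DPU}, which comes from the fact that a critical point returning too close to itself is trapped by an attracting cycle. This argument does not apply to a critical hypersurface, since one part of it may return while the rest does not.

In this paper we answer the question affirmatively for Zariski generic endomorphisms, and for several special classes. In place of slow recurrence we use a geometric obstruction: the image of a hyperplane under $f^n$ is unirational, so only a small part of it can run along a hypersurface that has many holomorphic forms.

From now on, $N\ge2$.

\begin{notation}
The Green current of $f$ is $T=\omega+\ddc g$, where $g\ge0$ is H\"older continuous, $f^*T=d\cdot T$ and $\mu_f=T^N$ (see \cite{Sibony}). The critical set of $f$ is $C(f)$. We set $B[a,r]:=\{[\cdot,a]<r\}$, and $[a,E]$ is the distance from $a$ to a set $E$, with $[a,\emptyset]:=1$. The Weil function of a hypersurface $Y$ with reduced equation $P=0$ is
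\[
 \lambda_Y(z):=\log\bigl(\|z\|^{\deg P}/|P(z)|\bigr),
\]
where $P$ is scaled so that $\min\lambda_Y=0$. Thus $\ddc\lambda_Y=(\deg Y)\omega-[Y]$. Unless otherwise stated, positive constants $c,C$ and those implicit in $\lesssim$ depend only on $f$ and on the fixed hypersurfaces under discussion.
\end{notation}

\subsection{Mean proximity to points}
We define the mean proximity of $f^n$ to $a$ by
\[
 m(f^n,a):=\frac{1}{d^{(N-1)n}}\int_{\bP^N}(f^n)^*\Lambda_a\wedge\omega\ \ge0.
\]
For $N=1$ this would be the quantity in \cite{Okuyama}, up to sign.

\begin{definition}
An irreducible hypersurface in $\bP^N$ is of \emph{canonical type} if the canonical map of a desingularization has image of dimension at least $\min\{2,N-1\}$. A hypersurface is of canonical type if all its components are.
\end{definition}

An irreducible plane curve is of canonical type exactly when its geometric genus is at least $2$. Every smooth hypersurface of degree at least $N+2$ is of canonical type.

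\begin{definition}
We say that $f$ satisfies the \emph{hypothesis G} if each irreducible component $\Gamma$ of $C(f)$ has at least one of the following properties.
\begin{itemize}
\item[(G1)] The hypersurface $f^{-\ell}(\Gamma)$ is of canonical type for some $\ell\ge0$.
\item[(G2)] $\Gamma$ is preperiodic under $f$.
\item[(G3)] $\Gamma$ comes from dimension one, in the following sense. There are a rational function $\rho$ of degree $>1$, a non-periodic critical point $c$ of $\rho$, and a rational map $W:\bP^N\dashrightarrow\Sym^r\bP^1$ with $W\circ f=(\Sym^r\rho)\circ W$, such that $c\in W(z)$ for generic $z\in\Gamma$ but not for generic $z\in\bP^N$.
\end{itemize}
\end{definition}

The main case is (G1), which holds generically. The other two cases admit postcritically finite maps, products of polynomials in one variable, symmetric products of rational functions, and the hyperplane at infinity of a polynomial endomorphism.

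Let $\kappa_{-n}(a)$ be the largest local degree of $f^n$ on $f^{-n}(a)$. By Dinh \cite{Dinh} (see \cite[\S3]{DS10}), the set
\[
 E_0:=\Bigl\{a\in\bP^N:\lim_{n\to\infty}\kappa_{-n}(a)^{1/n}\ge d^{1/10}\Bigr\}
\]
is a proper algebraic subset invariant under $f$. It plays the role of the set of superattracting periodic points. Let $V$ be the union of the $f^i(\Gamma)$, $i\ge1$, over the components $\Gamma$ which satisfy only (G2). Then $E:=E_0\cup V$ is a proper algebraic subset, and $f(E)\subset E$.

\begin{mainth}\label{th:points}
Let $f$ be a holomorphic endomorphism of $\bP^N$ of degree $d>1$ satisfying the hypothesis G. Then there is $C>0$ such that for every $a\in\bP^N\setminus E$ and every $n\ge1$,
\begin{gather}
 m(f^n,a)\le C\Bigl(n+\log\frac{1}{[a,E]}\Bigr).\label{eq:proximity}
\end{gather}
\end{mainth}

Since $d^{-n}(f^n)^*\omega=T-d^{-n}\ddc(g\circ f^n)$, Theorem \ref{th:Levine} and integration by parts turn \eqref{eq:proximity} into
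\begin{gather}
 \biggl|\int_{\bP^N}\phi\Bigl(\frac{(f^n)^*\delta_a}{d^{Nn}}-\mu_f\Bigr)\biggr|
 \lesssim\|\phi\|_{C^2}\Bigl(n+\log\frac{1}{[a,E]}\Bigr)d^{-n}\tag{\ref{eq:proximity}'}\label{eq:order}
\end{gather}
for every $C^2$ test function $\phi$. For a generic map, no point has to be excluded.

\begin{maincoro}\label{th:generic}
For every $N\ge2$ and $d\ge2$, there is a Zariski dense open set of endomorphisms $f$ of $\bP^N$ of degree $d$ such that for every $\alpha\in(0,2]$, every $C^\alpha$ test function $\phi$ and every $n\ge1$,
\[
 \sup_{a\in\bP^N}\biggl|\int_{\bP^N}\phi\Bigl(\frac{(f^n)^*\delta_a}{d^{Nn}}-\mu_f\Bigr)\biggr|
 \le C_{f,\alpha}\|\phi\|_{C^\alpha}(nd^{-n})^{\alpha/2}.
\]
\end{maincoro}

\begin{remark}
The orders $n$ in \eqref{eq:proximity} and $nd^{-n}$ in \eqref{eq:order} cannot be lowered in any dimension, even for a fixed point $a$ and a fixed smooth $\phi$ (Theorem \ref{th:sharp}). We do not know whether the hypothesis G can be dropped, or whether the factor $n$ is needed for generic $f$.
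\end{remark}

\subsection{Mean proximity to hypersurfaces}
Theorem \ref{th:points} is deduced from the following second main theorem, in which nothing is assumed about $f$. For a hyperplane $Z$, let $\nu_Z$ be the probability measure $[Z]\wedge T^{N-1}$.

\begin{mainth}\label{th:SMT}
Let $f$ be any holomorphic endomorphism of $\bP^N$ of degree $d>1$, and let $Y$ be a hypersurface of canonical type. Set $s_j:=\lambda_Y\circ f^j$ and $S_j:=s_0+\dots+s_j$. Then there is $C>0$ such that for every hyperplane $Z$, all integers $n\ge1$ and $l\ge0$, and every $u\ge n$,
\begin{gather}
 \int S_{n-1}\,\rd\nu_Z\le Cn,\label{eq:mean}\\
 \sum_{j=l}^{n-1}\int\min\{S_{j-l},u\}\min\{s_j,u\}\,\rd\nu_Z\le C\bigl(n^{3/2}u^{1/2}+nud^{-l}\bigr).\label{eq:corr}
\end{gather}
If $N\ge3$, then moreover
\begin{gather}
 \nu_Z(\{s_j>t\})\le C\Bigl(\frac{\log t}{t}\Bigr)^2\quad\text{for every }j\ge0\text{ and }t\ge2.\label{eq:tail}
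\end{gather}
\end{mainth}

If all critical components satisfy (G1), then by \eqref{eq:mean} and lower semicontinuity, $\log|\Jac f|$ is integrable for every limit of $n^{-1}\sum_{j<n}(f^j)_*\nu_Z$. So for generic $f$ these invariant measures, introduced for $N=2$ by de Th\'elin \cite{dT}, have finite Lyapunov exponents.

In Section \ref{sec:points} we deduce Theorem \ref{th:points} from Theorem \ref{th:SMT}, using the exceptional set and the \L ojasiewicz inequality of \cite{DS10}. In Section \ref{sec:SMT} we prove Theorem \ref{th:SMT}, by a covering argument for $N=2$ and by $L^2$ estimates for $N\ge3$. In Section \ref{sec:generic} we prove Corollary \ref{th:generic} and the optimality of Theorem \ref{th:points}. Standard facts on positive closed currents are taken from \cite{DemBook}.

\section{Proof of Theorem \ref{th:points}}\label{sec:points}

For a function $\Psi$ on $\bP^N$, we write $\|\Psi\|_*\le M$ if $\Psi=\Psi_1-\Psi_2$, where the $\Psi_i$ are continuous and $\ddc\Psi_i\ge-\Omega$ for a smooth positive closed $(1,1)$-form $\Omega$ of mass at most $M$. The following comparison is standard.

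\begin{lemma}\label{th:compare}
Let $T'=T+\ddc v\ge0$ with $v$ continuous, and let $R$ be either $\omega$ or $[Z]$ for a hyperplane $Z$. If $\|\Psi\|_*\le M$, then
\[
 \Bigl|\int\Psi\,R\wedge\bigl(T'^{N-1}-T^{N-1}\bigr)\Bigr|\le2NM\sup|v|.
\]
\end{lemma}

\begin{proof}
The integral equals $\int v\,\ddc\Psi\wedge R\wedge\sum_{i=0}^{N-2}T'^i\wedge T^{N-2-i}$. The current $\ddc\Psi$ is the difference of the positive closed currents $\Omega+\ddc\Psi_i$, which have continuous potentials and mass at most $M$.
\end{proof}

Assume the hypothesis G. We fix a hypersurface $Y$ of canonical type containing $f^{-\ell}(\Gamma)$ for each $\Gamma$ as in (G1), and containing the indeterminacy set $I_W$ of each $W$ as in (G3). The latter is possible because $I_W$ has codimension at least two. Indeed, Bertini's theorem and adjunction on a resolution of the ideal of $I_W$ show that a general hypersurface of large degree through $I_W$ is of canonical type. Let $s_j$ and $S_j$ be as in Theorem \ref{th:SMT} for this $Y$, and set
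\[
 \eta:=d^{1/10}.
\]

We use two known results. The first is \cite[\S3, Proposition 4.1 and Corollary 4.4]{DS10}: there is an integer $q\ge1$ such that for all $z,w\in\bP^N$,
\begin{gather}
 [z,f^{-1}(w)]\lesssim[f(z),w]^{d^{-N}}\quad\text{and}\quad
 [z,f^{-q}(w)]\lesssim\frac{[f^q(z),w]^{\eta^{-q}}}{\min\{[f^q(z),E_0],[w,E_0]\}^{C}}.\label{eq:Loj}
\end{gather}
The second is needed only for (G3), and is \cite[Lemma 2.3]{DPU} in the form of \cite[Proposition 2.1]{HJ}. If $c$ is a non-periodic critical point of a rational function $\rho$ of degree $>1$, then for every $b\in\bP^1$ and $n\ge1$,
\begin{gather}
 \sum_{p=0}^{n}\log\frac{1}{[\rho^p(b),c]}\le C_\rho n\quad\text{after at most $2\deg\rho-2$ terms are omitted.}\label{eq:DPU}
\end{gather}

Fix $a\notin E$ and $n\ge1$, and set $n_a:=n+\log(1/[a,E])$.

\begin{lemma}\label{th:shadow}
There is $K\ge1$, independent of $a$ and $n$, with the following property. Suppose that $[f^n(z),a]\le[a,E]/2$, and set
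\[
 \tau_j=\tau_j(z):=\log\frac{1}{[f^j(z),f^{-(n-j)}(a)]}\in[0,\infty].
\]
Then for $0\le i\le j\le n$,
\begin{gather}
 \tau_j\le K\eta^{j-i}(\tau_i+n_a),\label{eq:mult}\\
 \tau_j\le K\Bigl(\tau_i+n_a+\sum_{p=i}^{j-1}s_p(z)\Bigr).\label{eq:add}
\end{gather}
\end{lemma}

\begin{proof}
Write $z_p:=f^p(z)$. Since $f$ is Lipschitz and $f(E)\subset E$, the points $z_p$ and the sets $f^{-p}(a)$, for $0\le p\le n$, are at distance at least $e^{-Cn_a}$ from $E$. So \eqref{eq:Loj} gives
\[
 \tau_{p+1}\le d^N(\tau_p+C)\quad\text{and}\quad\tau_{p+q}\le\eta^q(\tau_p+Cn_a).
\]
Iterating the second inequality, and using the first for the remaining steps, we get \eqref{eq:mult}.

Set $J:=C+\log(1/|\Jac f|)\ge0$, so that $J\lesssim1+\sum_\Gamma\lambda_\Gamma$. By the inverse function theorem, $f$ has an inverse branch on $B[z_{p+1},ce^{-2J(z_p)}]$ which sends $z_{p+1}$ to $z_p$ and has Lipschitz constant $\lesssim e^{J(z_p)}$. Whether or not this ball meets $f^{-(n-p-1)}(a)$, it follows that
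\begin{gather}
 \tau_{p+1}\le\tau_p+2J(z_p)+C.\label{eq:step}
\end{gather}
We claim that for each component $\Gamma$ of $C(f)$, after a bounded number of terms are omitted on the left,
\begin{gather}
 \sum_{p=i}^{j-1}\lambda_\Gamma(z_p)\lesssim n_a+\sum_{p=i}^{j-1}s_p(z).\label{eq:claim}
\end{gather}
Then \eqref{eq:add} follows, by using $\tau_{p+1}\le d^N(\tau_p+C)$ at the omitted indices and \eqref{eq:step} at the others.

In the case (G1), we have $\lambda_\Gamma\circ f^\ell\lesssim1+\lambda_Y$, and we omit the first $\ell$ terms.

In the case (G3), we may assume that the right side of \eqref{eq:claim} is finite, so that $z_p\notin I_W$ for $i\le p<j$. Represent $W(w)$ by a binary form $W_w$ whose coefficients are coprime homogeneous polynomials in $w$. The equation of $\Gamma$ divides $W_w(c)$, and $|W_w(c)|\asymp\|W_w\|\prod_{b\in W(w)}[b,c]$. Since $I_W\subset Y$, the Nullstellensatz gives
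\[
 \lambda_\Gamma(w)\lesssim1+\lambda_Y(w)+\sum_{b\in W(w)}\log\frac1{[b,c]}.
\]
Now apply \eqref{eq:DPU} to each $b\in W(z_i)$.

Finally, let $\Gamma$ satisfy only (G2). Then $f^*V\ge V+\Gamma$ as divisors, because $f(V\cup\Gamma)\subset V$ and $f$ is ramified along $\Gamma$. So $\lambda_V\circ f\ge\lambda_V+\lambda_\Gamma-C$, and hence $\sum_{p<n}\lambda_\Gamma(z_p)\le\lambda_V(z_n)+Cn\lesssim n_a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:points}]
The positive closed $(1,1)$-current $R_n:=d^{-(N-1)n}(f^n)_*\omega$ has mass one. Set
\[
 \vartheta(t):=e^{2(N-1)t}\int_{B[a,e^{-t}]}R_n\wedge\omega^{N-1}.
\]
By the Lelong--Jensen formula, $\int_{B[a,e^{-t}]}R_n\wedge\omega_a^i\wedge\omega^{N-1-i}\le\vartheta(t)\le1$ for $0\le i\le N-1$. Therefore
\begin{gather}
 m(f^n,a)=\int\Lambda_a\wedge R_n\le N\int_0^\infty\vartheta(t)\,\rd t.\label{eq:Jensen}
\end{gather}
For each integer $l\ge0$, set
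\[
 u_l:=(1+N\log d)\,n_ad^{l/2}\quad\text{and}\quad t_l:=8K^4\eta^{2l}u_l\asymp n_ad^{7l/10}.
\]
We will show that
\begin{gather}
 \vartheta(t)\lesssim d^{-3l/4}\quad\text{for }t\in[t_l,t_{l+1}].\label{eq:goal}
\end{gather}
Since $7/10<3/4$, this and \eqref{eq:Jensen} give $m(f^n,a)\lesssim n_a$, as required.

Fix $l$ and $t\in[t_l,t_{l+1}]$, and write $u=u_l$. Set $g_t:=\frac12\log([\cdot,a]^2+e^{-2t})$, so that $|g_t|\le t$. The smooth form $\omega+\ddc g_t$ is positive, and it is $\gtrsim e^{2t}\omega$ on $B[a,e^{-t}]$. Put
\[
 T':=d^{-n}(f^n)^*(\omega+\ddc g_t)=T+d^{-n}\ddc\bigl((g_t-g)\circ f^n\bigr),\qquad\sigma:=\omega\wedge T'^{N-1}.
\]
Then $\sigma$ is a probability measure, and
\begin{gather}
 \vartheta(t)\lesssim\sigma\bigl(f^{-n}(B[a,e^{-t}])\bigr).\label{eq:sigma}
\end{gather}
Consider the function
\[
 \Psi:=\frac1{u^2}\sum_{l\le j<n-l}\min\{S_{j-l},u\}\min\{s_j,u\}.
\]
We claim that
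\begin{gather}
 f^{-n}(B[a,e^{-t}])\subset\{\tau_0>u\}\cup\{\Psi\ge1\}.\label{eq:inclusion}
\end{gather}
Suppose to the contrary that $\tau_n(z)>t$, $\tau_0(z)\le u$ and $\Psi(z)<1$. Lemma \ref{th:shadow} applies, since $t\ge8n_a$. If $n\le2l$, then \eqref{eq:mult} gives $\tau_n\le2K\eta^{2l}u<t$, a contradiction. Otherwise, let $i$ be the least index in $[0,n-2l]$ with $S_i(z)>u$, and let $i=n-2l$ if there is none. Then
\[
 \sum_{0\le p<i}s_p(z)\le u\quad\text{and}\quad\sum_{i+l\le p<n-l}s_p(z)\le u.
\]
Indeed, if the second sum is not empty, then $S_{p-l}(z)>u$ for each of its indices $p$, and $\Psi(z)<1$ gives $\sum_p\min\{s_p(z),u\}<u$. We now apply \eqref{eq:add}, \eqref{eq:mult}, \eqref{eq:add}, \eqref{eq:mult} in turn, and find
\[
 \tau_i\le3Ku,\quad\tau_{i+l}\le4K^2\eta^lu,\quad\tau_{n-l}\le6K^3\eta^lu,\quad\tau_n\le7K^4\eta^{2l}u<t.
\]
This contradiction proves \eqref{eq:inclusion}.

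The set $\{\tau_0>u\}$ is a union of at most $d^{Nn}$ balls of radius $e^{-u}$. Since $\sigma$ is the trace measure of a positive closed current of bidimension $(1,1)$ and mass one, Lelong's monotonicity gives
\begin{gather}
 \sigma(\{\tau_0>u\})\lesssim d^{Nn}e^{-2u}\le e^{-u}\lesssim d^{-l}.\label{eq:balls}
\end{gather}

It remains to integrate $\Psi$. Its $j$-th term is $(1-v_1)(1-v_2)$, where $v_1:=1-\min\{S_{j-l},u\}/u$ and $v_2:=1-\min\{s_j,u\}/u$. These functions are continuous, take values in $[0,1]$, and satisfy
\[
 \ddc v_i\ge-\frac{\deg Y}{u}\sum_{p=0}^j(f^p)^*\omega.
\]
We have $2v_1v_2=(v_1+v_2)^2-v_1^2-v_2^2$, and $\ddc(v^2)\ge2v\,\ddc v$. So the $j$-th term has $\|\cdot\|_*\lesssim d^j/u$, and $\|\Psi\|_*\lesssim d^{n-l}/u$. By Crofton's formula, $\omega\wedge T^{N-1}$ is an average of the measures $\nu_Z$. Hence \eqref{eq:corr} and Lemma \ref{th:compare} yield
\[
 \int\Psi\,\rd\sigma\lesssim\Bigl(\frac nu\Bigr)^{3/2}+\frac nu\,d^{-l}+\frac{d^{n-l}}{u}\cdot\frac{t}{d^n}
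 \lesssim d^{-3l/4}+\eta^{2l}d^{-l}\lesssim d^{-3l/4}.
\]
Together with \eqref{eq:sigma}, \eqref{eq:inclusion} and \eqref{eq:balls}, this proves \eqref{eq:goal}.
\end{proof}

\section{Proof of Theorem \ref{th:SMT}}\label{sec:SMT}

All constants in this section are independent of the hyperplane $Z$.

\subsection{The case $N=2$}
Identify the line $Z$ isometrically with $\bC\cup\{\infty\}$. Write $\mu:=\nu_Z$ and $F_j:=f^j|_Z$, so that $F_j^*T=d^j\mu$. We denote Euclidean discs by $\bD(x,r)$, and for $Q=\bD(x,r)$ we set $RQ:=\bD(x,Rr)$. In this subsection we replace $\lambda_Y$ by the larger function $\lambda_Y+(\deg Y)g$ in the definition of $s_j$. Since $Y$ has no rational component, $F_j(Z)\not\subset Y$, and
\begin{gather}
 \ddc s_j\le Cd^j\mu\quad\text{and}\quad\ddc S_j\le Cd^j\mu\quad\text{on }Z.\label{eq:super}
\end{gather}

Let $\alpha\in(0,1]$ be a H\"older exponent of $g$. We record three facts on holomorphic maps $\varphi$ from discs to $\bP^2$. Here $Q$ is a disc of radius $r$.

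\begin{enumerate}
\item[(i)] If $\|\varphi'\|\le\epsilon/r$ on $2Q$, where $\epsilon\le1$, then $(\varphi^*T)(Q)\lesssim\epsilon^\alpha$.
\item[(ii)] If $(\varphi^*T)(2Q)\le1/2$, then $\|\varphi'\|\lesssim1/r$ on $Q$.
\item[(iii)] There are $c_Y>0$ and $R_0\ge32$ such that $\varphi(R_0Q)\subset\{\lambda_Y>c_Y\}$ implies $(\varphi^*T)(8Q)\le1/2$.
\end{enumerate}

For (i), integrate $\varphi^*\omega+\ddc(g\circ\varphi)$ against a cut-off function. If (ii) failed, then Brody's rescaling \cite{Brody} would give a non-constant $\varphi:\bC\to\bP^2$ with $(\varphi^*T)(\bC)\le1/2$. As $g$ is bounded, its Nevanlinna characteristic would be at most $\frac12\log r+O(1)$, which is impossible. For (iii), note that $Y$ contains no entire curve, since its components have genus at least two. So, again by \cite{Brody}, for some $c_Y$ the holomorphic maps $\bD(0,1)\to\{\lambda_Y>c_Y\}$ have uniformly bounded derivative at $0$. Thus $\|\varphi'\|\lesssim1/(R_0r)$ on $16Q$, and (iii) follows from (i) when $R_0$ is large.

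By (i) in the chart $1/x$, we can fix $r_0>1$ with $\mu(\bD(0,r_0-1))>1/2$. The next lemma is a measure-theoretic form of the uniform perfectness of Julia sets, and is proved in the same spirit (cf.\ \cite{MdR}).

\begin{lemma}\label{th:perfect}
For every $r_1>0$, there is $C>0$ such that $\mu(\epsilon Q)\le C\epsilon^\alpha\mu(Q)$ for every disc $Q$ of radius $r\le r_1$ and every $\epsilon\in(0,1]$.
\end{lemma}

\begin{proof}
We may assume that $\epsilon$ is small and $\mu(Q)>0$. If $\mu(Q)>1/2$, apply (i) to $F_0$. Otherwise choose $j\ge0$ with $1/(2d)<d^j\mu(Q)\le1/2$. By (ii), $\|F_j'\|\lesssim1/r$ on $\frac12Q$. Then (i) gives $d^j\mu(\epsilon Q)\lesssim\epsilon^\alpha\lesssim\epsilon^\alpha d^j\mu(Q)$.
\end{proof}

\begin{lemma}\label{th:Harnack}
Let $v\ge0$ be locally the sum of a superharmonic function and a continuous function on $\bC$, with $\ddc v\le M\mu$. Then for every $R\ge2$ and every disc $Q$ of radius $r\le r_0$,
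\[
 \|v\|_{L^2(Q,\mu)}\le C_R\,\mu(2Q)^{1/2}\Bigl(\inf_{RQ}v+M\mu(4RQ)\Bigr).
\]
\end{lemma}

\begin{proof}
Constants here may depend on $R$. Let $I$ be the last factor on the right, and let $G\ge0$ be the Green potential of $\mu$ in $2RQ$. Lemma \ref{th:perfect}, applied to $\bD(x,2Rr)\subset4RQ$, gives $G(x)\lesssim\mu(4RQ)$ for all $x\in2RQ$. So $w:=v+MG$ is non-negative and superharmonic on $2RQ$, with $\inf_{RQ}w\lesssim I$.

Let $\mu'$ be the Riesz measure of $w$ restricted to $\frac32RQ$. The Green function of $2RQ$ is bounded below on $RQ\times\frac32RQ$, so $\mu'$ has mass $\lesssim I$. The difference between $w$ and the Green potential of $\mu'$ is non-negative and harmonic on $\frac32RQ$. By Harnack's inequality,
\[
 v(x)\le w(x)\lesssim I+\int\log^+\frac{r}{|x-y|}\,\rd\mu'(y)\quad\text{for }x\in Q.
\]
By Lemma \ref{th:perfect}, $\mu(Q\cap\bD(y,\epsilon r))\lesssim\epsilon^\alpha\mu(2Q)$ for every $y$. Hence $\log^+(r/|\cdot-y|)$ has norm $\lesssim\mu(2Q)^{1/2}$ in $L^2(Q,\mu)$, and Minkowski's inequality concludes.
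\end{proof}

\begin{proof}[Proof of Theorem \ref{th:SMT} for $N=2$]
By the symmetry $x\mapsto1/x$, it suffices to integrate over $\{|x|\le1\}$. Choose an integer $i_n\lesssim n$ such that $d^n\mu(2Q)\le1/2$ for all discs $Q$ of radius $2^{-i_n}r_0$, which is possible by (i). Let $\mathcal Q$ be the family of discs $\bD(y,r)$ with $r=2^{-i}r_0$, $0\le i\le i_n$, and $y\in r\bZ[\sqrt{-1}]$. For each fixed $R$,
\begin{gather}
 \sum_{Q\in\mathcal Q}\mathbf 1_{RQ}\lesssim n.\label{eq:overlap}
\end{gather}
For $0\le j<n$, call $Q\in\mathcal Q$ a \emph{$j$-cell} if
\[
 d^j\mu(2Q)\le\tfrac12<d^j\mu(8Q).
\]
The $j$-cells cover $\{|x|\le1\}$. Indeed, given $x$, choose for each radius $r$ a disc $Q_r\in\mathcal Q$ containing $x$, and take the largest $r$ with $d^j\mu(2Q_r)\le1/2$. Then $r<r_0$ and $2Q_{2r}\subset8Q_r$, so $Q_r$ is a $j$-cell. A disc may be a $j$-cell for many $j$, but summing a geometric series gives
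\begin{gather}
 \sum_{j:\ Q\text{ is a }j\text{-cell}}d^j\mu(2Q)\le1.\label{eq:once}
\end{gather}

Let $Q$ be a $j$-cell and set $R_1:=4R_0$. By (iii), $\inf_{R_0Q}s_j\lesssim1\lesssim d^j\mu(8Q)$. So \eqref{eq:super} and Lemma \ref{th:Harnack} give
\begin{gather}
 \|s_j\|_{L^2(Q,\mu)}\lesssim\mu(2Q)^{1/2}\,d^j\mu(R_1Q).\label{eq:cell}
\end{gather}
In particular $\int_Qs_j\,\rd\mu\lesssim d^j\mu(2Q)\cdot\mu(R_1Q)$. Summing first over $j$ by \eqref{eq:once}, and then over $Q$ by \eqref{eq:overlap}, we obtain \eqref{eq:mean}.

For $j\ge l$, Lemma \ref{th:Harnack} also gives
\[
 \|S_{j-l}\|_{L^2(Q,\mu)}\lesssim\mu(2Q)^{1/2}\Bigl(\inf_{R_1Q}S_{n-1}+d^{j-l}\mu(4R_1Q)\Bigr).
\]
By \eqref{eq:cell}, the norm of $\min\{s_j,u\}$ is $\lesssim\mu(2Q)^{1/2}\min\{d^j\mu(R_1Q),u\}$. So the Cauchy--Schwarz inequality yields
\[
 \int_QS_{j-l}\min\{s_j,u\}\,\rd\mu\lesssim d^j\mu(2Q)\Bigl(\int_{R_1Q}S_{n-1}\,\rd\mu+ud^{-l}\mu(4R_1Q)\Bigr).
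\]
Summing as before and using \eqref{eq:mean}, we bound the left side of \eqref{eq:corr} by $C(n^2+nud^{-l})$. This suffices, since $u\ge n$.
\end{proof}

\subsection{The case $N\ge3$}
It is enough to prove \eqref{eq:tail}. Indeed, \eqref{eq:tail} gives $\|s_j\|_{3/2}\lesssim1$ and $\|S_{n-1}\|_{3/2}\lesssim n$ for the $L^p(\nu_Z)$ norms, hence \eqref{eq:mean}. It follows that $\|\min\{S_{n-1},u\}\|_3\lesssim(nu)^{1/2}$, and H\"older's inequality gives \eqref{eq:corr}.

The estimate \eqref{eq:tail} can be viewed as a quantitative relative of the Kobayashi--Ochiai theorem \cite{KO}. We will pull back holomorphic forms from $Y$ to the region where $f^j|_Z$ is close to $Y$, and approximate them by global forms with few poles. This shows that on most of that region, two coordinates of $f^j|_Z$ are close to rational functions of degree only $O(d^j\log t/t)$.

We use H\"ormander's estimate in the following form \cite[Th\'eor\`eme 4.1]{Dem82}. Let $L$ be a smooth Hermitian line bundle on a projective manifold, and let $\chi$ be a smooth real function such that the curvature form of $L$ is $\ge c\,\rd\chi\wedge\rd^c\chi$. Let $\xi$ be an $L$-valued holomorphic form of top degree defined near $\supp\chi$. Then there is a global $L$-valued holomorphic form $\tilde\xi$ of top degree with
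\begin{gather}
 \int|\tilde\xi-\chi\xi|^2\lesssim c^{-1}\int_{\supp\rd\chi}|\xi|^2.\label{eq:Hormander}
\end{gather}
Here $|\xi|^2$ denotes the measure defined by $\xi$ and the metric of $L$.

\begin{proof}[Proof of \eqref{eq:tail}]
We may assume that $Y=\{P=0\}$ is irreducible and that $t$ is large. Set
\[
 k:=N-1,\quad F:=f^j|_Z,\quad D:=d^j,\quad\theta:=F^*\omega,
\]
so that $\int_Z\theta^k=D^k$. Fix holomorphic $k$-forms $\xi_0,\xi_1,\xi_2$ on a desingularization of $Y$ such that $\xi_1/\xi_0$ and $\xi_2/\xi_0$ are algebraically independent. We regard them as forms on the regular part of $Y$.

\smallskip
\emph{Step 1. A holomorphic retraction.}
Choose coordinates so that $o:=[0:\dots:0:1]\notin Y$. Let $\Delta$ be the cone with vertex $o$ defined by the discriminant of $P$ with respect to $z_N$. For $z$ near $Y$, the points of $Y$ on the line through $o$ and $z$ have mutual distances $\gtrsim e^{-C\lambda_\Delta(z)}$, and one of them is at distance $\lesssim e^{-\lambda_Y(z)/\deg Y}$ from $z$. So for a small fixed $\epsilon\in(0,1/8)$, taking the nearest one defines a holomorphic map
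\[
 \varrho:U:=\{\lambda_Y>t/4,\ \lambda_\Delta<4\epsilon t\}\to Y\setminus\Delta,
\]
and $\lambda_\Delta\circ\varrho=\lambda_\Delta+O(1)$. Set $\Phi:=\varrho\circ F$ on $F^{-1}(U)$. A fibre of $\Phi$ is open in the preimage under $F$ of a line, so it has at most $D^k$ isolated points by B\'ezout's theorem. On the desingularization, $\{\lambda_\Delta>v\}$ has volume $\lesssim e^{-cv}$. Changing variables, we get
\begin{gather}
 \int|\Phi^*\xi_i|^2\lesssim D^k\quad\text{and}\quad\int_{\{\lambda_\Delta\circ F\ge2\epsilon t\}}|\Phi^*\xi_i|^2\lesssim e^{-ct}D^k.\label{eq:L2}
\end{gather}

\smallskip
\emph{Step 2. Approximation by global forms.}
Let $M>0$ be a constant, to be chosen in Step 3. Take $\chi=\chi_1(\lambda_Y/t)\chi_2(\lambda_\Delta/t)$, where $\chi_1$ and $\chi_2$ are fixed smooth functions, $\chi_1$ passes from $0$ to $1$ within $[1/3,1/2]$, and $\chi_2$ passes from $1$ to $0$ within $[2\epsilon,3\epsilon]$. Thus $\supp\chi\subset U$. Fix a smooth convex function $\gamma\ge0$ with $\gamma=0$ on $[1,\infty)$ and $\gamma''>0$ on $[0,1)$, and set
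\[
 \psi:=A\gamma(\lambda_Y/t)+\gamma(\lambda_\Delta/t),\qquad A:=\frac{M\log t}{\gamma(1/2)}.
\]
Then $\psi$ is smooth on $\bP^N$, and for some constants $c,C_1>0$,
\[
 \tfrac12\ddc\psi+C_1At^{-1}\omega\ge c\,\rd\chi\wedge\rd^c\chi.
\]
Let $l$ be the largest integer in $[0,j]$ with $d^{-l}\ge C_1A/t$, and set $D':=d^{j-l}$. Then
\begin{gather}
 D'=1\quad\text{or}\quad D'\lesssim MD\,\frac{\log t}{t}.\label{eq:degree}
\end{gather}
Let $\hat f$ be a homogeneous lift of $f$, and give $\cO_Z(D')$ the metric $|\zeta|:=|\zeta(z)|/\|\hat f^j(z)\|^{d^{-l}}$. Its curvature form is $d^{-l}\theta$. We have $\|\hat f^j\|^{d^{-l}}\asymp\|\hat f^{j-l}\|$ uniformly in $j$ and $l$. So the coordinates $\zeta_0,\dots,\zeta_N$ of $\hat f^{j-l}$ are sections with $\max_p|\zeta_p|\asymp1$ on $Z$.

Fix $\zeta=\zeta_p$. Multiply the squared norm by $e^{-\psi\circ F}$, and apply \eqref{eq:Hormander} to $\chi\circ F$ and $\zeta\Phi^*\xi_i$. On $\supp\rd\chi$, either $\lambda_Y\le t/2$, in which case $e^{-\psi}\le t^{-M}$, or $\lambda_\Delta\ge2\epsilon t$. On $U':=\{\lambda_Y>t,\ \lambda_\Delta<\epsilon t\}$, we have $\chi=1$ and $\psi\le\gamma(0)$. By \eqref{eq:L2}, we obtain sections $\tilde\xi_0,\tilde\xi_1,\tilde\xi_2$ of $K_Z\otimes\cO_Z(D')\cong\cO_Z(D'-N)$ with
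\begin{gather}
 \int_{F^{-1}(U')}|\tilde\xi_i-\zeta\Phi^*\xi_i|^2\lesssim t^{-M}D^k.\label{eq:approx}
\end{gather}

\smallskip
\emph{Step 3. Counting sheets.}
Choose an integer $h$ with $t\le d^h<dt$, and set $\Theta:=(d^{-h}(f^h)^*\omega)^k$. Then $\int_Y\Theta=\deg Y$, and $\|\Theta\|_{C^1}\le t^{M_0}$ for a constant $M_0$. We will prove that
\begin{gather}
 \int_{\{s_j>t\}}F^*\Theta\lesssim\Bigl(\frac{\log t}{t}\Bigr)^2D^k.\label{eq:Theta}
\end{gather}
Call a subset of $Z$ \emph{negligible} if its $\theta^k$-measure is $\lesssim t^{-M_0-2}D^k$. Such sets may be discarded in proving \eqref{eq:Theta}. In particular, we discard the set where $\theta$ is degenerate, and we measure derivatives on $Z$ by $\theta$.

If $y$ is a rational function on $Z$ of degree $\lesssim D$, then for $0<\varepsilon<1$,
\begin{gather}
 \theta^k\bigl(\{|y|\le\varepsilon,\ |\rd y|_\theta\ge\sqrt\varepsilon\}\bigr)\lesssim\varepsilon D^k.\label{eq:derivative}
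\end{gather}
Indeed, off the poles of $y$, the form $\ddc\log(\varepsilon^2+|y|^2)$ is positive, and its integral against $\theta^{k-1}$ is $\lesssim D^k$. It is $\gtrsim\varepsilon^{-2}\sqrt{-1}\,\rd y\wedge\rd\bar y$ where $|y|\le\varepsilon$.

Set $x_0:=P/z_0^{\deg P}$. Fix rational functions $x_1,\dots,x_k$ on $\bP^N$ which restrict to a transcendence basis of $\bC(Y)$, with $x_i|_Y=\xi_i/\xi_0$ for $i=1,2$. There is a hypersurface $B\supset\Delta$, not containing $Y$, such that $\mathbf x:=(x_0,\dots,x_k)$ is holomorphic and locally biholomorphic off $B$, and $\xi_0$ has no zero on $Y\setminus B$. Set
\[
 \beta:=t^{-M_1}\quad\text{and}\quad\delta:=t^{-M_2}.
\]
The constants $M_1$, $M_2$ and $M$ are chosen in this order, each large in terms of $M_0$ and the preceding ones. The exponents $c$ and $C$ below do not depend on them.

By \L ojasiewicz's inequality, $\{\lambda_Y>t,\ [\cdot,B]\le\beta\}$ lies within distance $r=\beta^c$ of $Y\cap B$, which has dimension $k-1$. So it is covered by $O(r^{-2(k-1)})$ balls of radius $r$. By Lelong's monotonicity for $F_*[Z]$, the preimage of each ball has $\theta^k$-measure $\lesssim r^{2k}D^k$. Hence the preimage of the whole set is negligible. It remains to treat, for each of the $N+1$ sections $\zeta$, the set
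\[
 \Omega:=\{s_j>t,\ [F,B]>\beta,\ |\zeta|>c\}\subset F^{-1}(U').
\]

At distance at least $\beta/2$ from $B$, \L ojasiewicz's inequality gives $|\xi_0|^2\ge\beta^C\omega^k$ on $Y$. Together with the implicit function theorem, it also shows that around such points of $Y$ the maps $\mathbf x$, $\mathbf x^{-1}$ and $\varrho$ extend holomorphically to balls of radius $\beta^C$, with $C^2$ norms at most $\beta^{-C}$.

On $\Omega$ we have $|x_0\circ F|\le e^{-t/2}$. By \eqref{eq:derivative}, $|\rd(x_0\circ F)|_\theta<e^{-t/4}$ off a negligible set. Since $\varrho$ is the identity on $\{x_0=0\}$, the maps $\Phi$ and $F$ agree there to first order, up to an error $\beta^{-C}e^{-t/4}$. In particular $|\Phi^*\xi_0|^2\ge\beta^C\theta^k$ there. Now \eqref{eq:approx} and Chebyshev's inequality show that, off a negligible subset of $\Omega$,
\[
 |\tilde\xi_i-\zeta\Phi^*\xi_i|<\delta^3|\zeta\Phi^*\xi_0|\quad\text{for }i=0,1,2.
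\]
If $\tilde\xi_0\equiv0$, then $\Omega$ is negligible and we are done. Otherwise $D'\ge N$, so the second case of \eqref{eq:degree} holds. The rational functions $\tilde x_i:=\tilde\xi_i/\tilde\xi_0$ have degree at most $D'$. By the last display and \eqref{eq:derivative}, there is an open set $\Omega'\subset\Omega$, with $\Omega\setminus\Omega'$ negligible, on which the preceding estimates hold and
\[
 |\tilde x_i-x_i\circ F|<\delta^2,\qquad|\rd(\tilde x_i-x_i\circ F)|_\theta<\delta\qquad\text{for }i=1,2.
\]
Using at each $z\in\Omega'$ the branch of $\mathbf x^{-1}$ through $F(z)$, we define a holomorphic map
\[
 \tilde F:=\mathbf x^{-1}\circ(0,\tilde x_1,\tilde x_2,x_3\circ F,\dots,x_k\circ F):\Omega'\to Y.
\]
It agrees with $F$ to first order, up to an error $\beta^{-C}\delta$. So it is locally biholomorphic, and $F^*\Theta\le\tilde F^*\Theta+t^{-2}\theta^k$ on $\Omega'$. Each fibre of $\tilde F$ consists of isolated solutions of $k$ polynomial equations, two of degree at most $D'$ and the others of degree $\lesssim D$. By B\'ezout's theorem,
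\[
 \int_{\Omega'}F^*\Theta\lesssim D'^2D^{k-2}\int_Y\Theta+t^{-2}D^k.
\]
With \eqref{eq:degree}, this proves \eqref{eq:Theta}.

\smallskip
\emph{Step 4. Passing to $\nu_Z$.}
The function $\Psi:=\min\{s_j/t,2\}-\min\{s_j/t,1\}$ lies between the indicator functions of $\{s_j>2t\}$ and $\{s_j>t\}$, and $\|\Psi\|_*\lesssim D/t$. We have $D^{-k}F^*\Theta=[Z]\wedge T'^k$, where $T'=T-d^{-j-h}\ddc(g\circ f^{j+h})$. By \eqref{eq:Theta} and Lemma \ref{th:compare},
\[
 \nu_Z(\{s_j>2t\})\lesssim\Bigl(\frac{\log t}{t}\Bigr)^2+\frac Dt\,d^{-j-h}\lesssim\Bigl(\frac{\log t}{t}\Bigr)^2.
\]
This proves \eqref{eq:tail}, and with it Theorem \ref{th:SMT}.
\end{proof}

\section{Generic endomorphisms and optimality of the order}\label{sec:generic}

Ingram, Ramadas and Silverman \cite{IRS} showed that the critical set of a generic endomorphism of degree $d\ge3$ is of general type. We need a variant which concerns the canonical map and includes $d=2$.

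\begin{proof}[Proof of Corollary \ref{th:generic}]
We use two facts. The hypersurface $\{\det=0\}$ in the space of square matrices has rational singularities \cite{Kempf}. The property of having rational singularities passes to preimages under smooth morphisms and to general fibres of a morphism, and it is Zariski open in flat projective families \cite{Elkik}.

For fixed $z\ne0$, the linear map sending a homogeneous polynomial map $\hat f$ to its Jacobian matrix $D\hat f(z)$ is surjective. So $\{(\hat f,z):z\ne0,\ \det D\hat f(z)=0\}$ has rational singularities, and so does the critical divisor $\Gamma$ of a general endomorphism $f_0$. For $A\in\PGL(N+1,\bC)$, the map $A\circ f_0$ has the same critical divisor $\Gamma$. The morphism $(A,z)\mapsto A(f_0(z))$ is smooth, so $(A\circ f_0)^*\Gamma$ has rational singularities for general $A$. By openness, for every $f$ in a Zariski dense open set, the pullback $Y$ under $f$ of its critical divisor has rational singularities.

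Such a $Y$ is normal and connected, hence irreducible. Every section of its dualizing sheaf $\cO_Y(\deg Y-N-1)$ is a holomorphic form on a desingularization. Since $\deg Y=d(d-1)(N+1)>N+1$, the canonical map is birational onto its image. Thus (G1) holds with $\ell=1$, and $V=\emptyset$.

By \cite[Lemma 5.4.5]{DS09}, there is an integer $q\ge1$ such that, on another Zariski dense open set, the maximal local degree $\kappa$ of $f^q$ satisfies $\kappa^{8N}<d^q$. Since $8N>10$, we have $E_0=\emptyset$ there. On the intersection of the two open sets, \eqref{eq:order} holds with $E=\emptyset$. This is the case $\alpha=2$, and the others follow by interpolation between $C^0$ and $C^2$.
\end{proof}

\begin{theorem}\label{th:sharp}
For every $N\ge2$ and $d\ge N+2$, there are an endomorphism $f$ of $\bP^N$ of degree $d$ satisfying the hypothesis G, a point $a\notin E$, a smooth function $\phi$ and $c>0$ such that for all large $n$,
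\[
 m(f^n,a)\ge cn\quad\text{and}\quad\int_{\bP^N}\phi\Bigl(\frac{(f^n)^*\delta_a}{d^{Nn}}-\mu_f\Bigr)\ge cnd^{-n}.
\]
\end{theorem}

\begin{proof}
Let $f=[f_0:\dots:f_N]$, where $f_0:=z_0^d$, the polynomials $f_2,\dots,f_N$ are general linear combinations of $z_0^d,\dots,z_N^d$, and
\[
 f_1:=f_2+\epsilon(z_1^d-z_2^d)
\]
for a small $\epsilon>0$. This is an endomorphism whose critical components are the coordinate hyperplanes. The hyperplane $\{z_0=0\}$ is fixed. The preimage of each of the others is a smooth Fermat hypersurface of degree $d\ge N+2$. So the hypothesis G holds, and $V\subset\{z_0=0\}$.

The hyperplane $H:=\{z_1=z_2\}$ is fixed and not critical. Hence in the forward orbit of a component of $f^{-n}(H)$, each critical component occurs at most once. So $\kappa_{-n}(a)$ is bounded in $n$ for a very general $a\in H$. We fix such an $a$ outside $\{z_0=0\}$, so that $a\notin E$.

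The polynomials $f_0,f_2,\dots,f_N$ have no common zero on $H$ and do not depend on $\epsilon$. So for small $\epsilon$, we have $\lambda_H\circ f\ge\lambda_H+1$ on a neighbourhood $U_1=\{\lambda_H>C\}$ of $H$. Let $U_2$ be a forward invariant neighbourhood of $\{z_0=0\}$ whose closure omits $a$. By averaging hyperplanes, choose smooth positive closed $(1,1)$-forms $\omega_i$ of mass one supported in $U_i$, and set
\[
 R_{i,n}:=d^{-(N-1)n}(f^n)_*\omega_i\qquad(i=1,2).
\]
These currents have mass one and continuous potentials. Since $R_{2,n}$ is supported in $U_2$, we have $\int\Lambda_a\wedge R_{2,n}=O(1)$.

The current $R_{1,n}$ is supported in $\{\lambda_H\ge n\}$, and $\omega_a^{N-1}$ is the average of the lines through $a$. On each such line making a definite angle with $H$, the current $R_{1,n}$ induces a probability measure supported in $B[a,Ce^{-n}]$. Hence $\int\Lambda_a\wedge R_{1,n}\ge cn$ for large $n$. As $\omega_1\lesssim\omega$, this gives the first inequality. For the second, take a smooth $\phi$ with $\ddc\phi=\omega_2-\omega_1$. By Theorem \ref{th:Levine},
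\[
 \int_{\bP^N}\phi\Bigl(\frac{(f^n)^*\delta_a}{d^{Nn}}-\mu_f\Bigr)
 =d^{-n}\Bigl(\int\Lambda_a\wedge(R_{1,n}-R_{2,n})+O(1)\Bigr)\ge d^{-n}\bigl(cn-O(1)\bigr).\qedhere
\]
\end{proof}

\end{document}
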